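\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{boxedminipage}
\usepackage{tikz}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\drawing}{\ensuremath{\mathcal G}\xspace}
\newcommand{\SCREI}{\textup{\textsc{SCREI}}\xspace}

\title{Extending Simple Drawings via Leftmost Ears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is simple if no two edges have more than one point in common. Ganian, Hamm, Klute, Parada and Vogtenhuber proved that inserting $k$ edges into a connected simple drawing, so that the drawing stays simple and the $i$-th new edge gets at most $\ell_i$ crossings, is fixed-parameter tractable in $k+\max_i\ell_i$. Their proof combines the sunflower lemma, a treewidth bound and two applications of Courcelle's theorem.

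We give a short proof that needs none of these tools. It consists of color coding and a bounded search tree, whose correctness rests on one rerouting argument inside a disc. The algorithm is deterministic and takes time $L^{\bigoh(L)}\,n\log n$, where $L=2k+\sum_i\ell_i$ and $n$ is the size of the drawing. It also handles a bound on the total number of new crossings and the extension of $\ell$-plane drawings.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many questions about crossings in graph drawings have an extension version, in which a part of the drawing is prescribed and the rest must be added to it. Whether a crossing-free extension exists can be decided in polynomial time~\cite{Angelini15}. Inserting $k$ edges into a connected drawing is fixed-parameter tractable in $k$ if the goal is to minimize the number of crossings~\cite{ChimaniH16} or to keep the drawing $1$-plane~\cite{Eiben20}. The situation changes if the drawing has to remain \emph{simple}, meaning that any two edges share at most one point: then it is NP-hard to decide whether even one edge can be inserted~\cite{Arroyo20}.

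Ganian, Hamm, Klute, Parada and Vogtenhuber~\cite{Ganian21} showed that tractability returns once the number of new crossings is also a parameter. Their main theorem states that the following problem, which they denote by $\mathfrak Z$, is fixed-parameter tractable.

\begin{center}
\begin{boxedminipage}{0.98\columnwidth}
\textsc{Simple Crossing-Restricted Edge Insertion} (\SCREI) \hfill Parameter: $k+\max_i\ell_i$\\[2pt]
\begin{tabular}{l p{0.80\columnwidth}}
Input: & A connected simple drawing \drawing of a graph $G$, a set $F=\{s_1t_1,\dots,s_kt_k\}$ of non-edges of $G$, and integers $\ell_1,\dots,\ell_k\ge 0$.\\
Question: & Is there a simple drawing of $G+F$ that contains \drawing and in which each edge $s_it_i$ has at most $\ell_i$ crossings?
\end{tabular}
\end{boxedminipage}
\end{center}

Their proof deletes the parts of \drawing that are far from the new edges in order to obtain bounded treewidth. This tears old edges apart, and most of the effort goes into recovering which parts belong together. The relevant parts are bounded in number by a geometric analysis and the sunflower lemma, found with Courcelle's theorem, and reconnected by so-called stitches. The stitched graph is then shown to have bounded treewidth, and Courcelle's theorem is applied a second time.

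\smallskip\noindent\textbf{Contribution.}\quad
We prove the same theorem without treewidth or logic. Beyond elementary plane topology, we only use the existence of small perfect hash families. The proof yields the explicit running time $L^{\bigoh(L)}\,n\log n$ for $L=2k+\sum_i\ell_i$ (Theorem~\ref{thm:main}), and a few more lines give the other multi-edge insertion results of~\cite{Ganian21} (Theorem~\ref{thm:variants}).

\smallskip\noindent\textbf{Proof Overview.}\quad
The argument has three steps.
\begin{enumerate}
\item We color the edges of $G$ so that those crossed by a hypothetical solution get distinct colors. After that, the identity of the crossed edges can be forgotten: a curve may be rerouted freely as long as it sees the same colors and gains no crossings with other new curves (Section~\ref{sec:words}).
\item We maintain a connected subgraph of the dual of \drawing, the \emph{skeleton}, which should eventually carry a whole solution. If a curve leaves the skeleton, we compare its excursion with the leftmost excursion that has the same ends and colors. Either the solution meets the leftmost excursion, or the curve can be moved onto it. In both cases, adding it to the skeleton is progress (Section~\ref{sec:skeletons}).
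\item We branch over the excursion to be added. After at most $2L$ rounds the skeleton carries a solution, which we find by brute force (Section~\ref{sec:using}).
\end{enumerate}

\noindent\textbf{Related Work.}\quad
Hamm and Hlin\v{e}n\'y~\cite{HammH22} extended the theorem of~\cite{Ganian21} to disconnected drawings, using structural results of~\cite{Ganian21} together with Courcelle's theorem; we keep the original setting. General frameworks for crossing problems were later obtained by treewidth reduction and Courcelle's theorem~\cite{HammKP24}, and by a reduction to embedding graphs in $2$-complexes~\cite{ColinH25}.

Several of our ingredients have precedents. Color coding is due to Alon, Yuster and Zwick~\cite{AlonYZ95}, and Radermacher and Rutter~\cite{RadermacherR18} applied it to a geometric single-edge insertion problem. Inserting one edge into a simple drawing is treated as a colorful path problem in the dual in~\cite{ArroyoDP19,Ganian21}. Our Lemma~\ref{lem:straight} plays the role of the traces and the assembly procedure of~\cite{Ganian21}, and Step~1 in the proof of Lemma~\ref{lem:progress} resembles their removal of detours. Controlling curves by a connected structure on their endpoints is familiar from~\cite{ChimaniH16,EricksonN11}, extremal paths are a classical tool in planar routing~\cite{FordF56,RobertsonS86}, and the case distinction in our second step is in the spirit of greedy localization~\cite{Dehne04}.

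\section{Preliminaries}
\label{sec:prelims}

We write $[r]=\{1,\dots,r\}$. In a \emph{drawing}, edges are simple curves that pass through no vertex, two edges meet only in common endpoints and in finitely many proper crossings, and no three edges cross in one point. Turning the crossings into vertices gives the \emph{planarization}, whose edges and faces we call \emph{segments} and \emph{cells}. An \emph{angle} at a vertex is the sector between two consecutive segments. A drawing is \emph{connected} if its planarization is.

Drawings are considered up to homeomorphism. The input \drawing is given by the rotation system of its planarization, with each segment labeled by its edge, and $n$ denotes the size of the planarization. We work on the sphere, which is harmless because new curves can be perturbed to avoid the point at infinity. Every face of a connected plane graph is then an open disc. We use the following consequence of the Jordan curve theorem.

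\begin{fact}\label{fact:jordan}
If two curves in a closed disc have four distinct endpoints on its boundary, and these endpoints \emph{interleave} (belong alternately to the two curves), then the curves intersect.
\end{fact}

\noindent\textbf{Perfect Hash Families.}\quad
Our colorings come from the standard derandomization of color coding.

\begin{lemma}[\cite{NaorSS95}, see also {\cite[Chapter~5]{Cygan15}}]\label{lem:hash}
Given an integer $L\geq 1$ and a set $U$ of size at most $n$, where $n\ge2$, one can compute in time $2^{\bigoh(L)}\,n\log n$ a family of $2^{\bigoh(L)}\log n$ functions $U\to[L]$ such that every subset of $U$ of size at most $L$ is mapped injectively by one of them.
\end{lemma}

\noindent\textbf{Terminology.}\quad
Fix an instance of \SCREI with $k\ge1$. The vertices $s_i,t_i$ are the \emph{terminals}; different edges of $F$ may share a terminal. An \emph{insertion} is a tuple $S=(\gamma_1,\dots,\gamma_k)$ of curves, with $\gamma_i$ running from $s_i$ to $t_i$, that extends \drawing to a not necessarily simple drawing of $G+F$. It is a \emph{solution} if this drawing is simple and each $\gamma_i$ has at most $\ell_i$ crossings in it. The \emph{length} $|S|$ is $2k$ plus the number of crossings between $S$ and \drawing. Thus every solution has length at most $L=2k+\sum_i\ell_i$.

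\section{Words}
\label{sec:words}

We first deal with simplicity. Given a coloring of $E(G)$, the \emph{word} of a curve is the sequence of the colors that it meets at its crossings with \drawing.

\begin{definition}\label{def:order}
For insertions $S=(\gamma_1,\dots,\gamma_k)$ and $S'=(\gamma'_1,\dots,\gamma'_k)$ we write $S'\preceq S$ if
\begin{itemize}
\item for each $i$, the word of $\gamma'_i$ is a subsequence of the word of $\gamma_i$, and
\item for all $i\neq j$, the curves $\gamma'_i,\gamma'_j$ cross at most as often as $\gamma_i,\gamma_j$ do.
\end{itemize}
We call $S$ \emph{tight} if every insertion $S'\preceq S$ has the same words as $S$.
\end{definition}

The relation $\preceq$ is reflexive and transitive. For every insertion $S$ there is a tight $S'\preceq S$, namely any $S'\preceq S$ of minimum length. Moreover, if $S$ is tight then so is every $S'\preceq S$.

\begin{lemma}\label{lem:colors}
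In time $2^{\bigoh(L)}\,n\log n$ one can compute $2^{\bigoh(L)}\log n$ colorings of $E(G)$, each with $\bigoh(L^3)$ colors, with the following property. For every solution $S$, there is one of these colorings under which every insertion $S'\preceq S$ is a solution.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hash} to $U=E(G)$. For each function $h$ obtained, color every edge $e$ by the pair consisting of $h(e)$ and the set of terminals incident to $e$. This uses at most $L(2k+1)^2$ colors.

Given a solution $S$, choose $h$ to be injective on the at most $L$ edges of $G$ crossed by $S$. By simplicity, the word of $\gamma_i$ repeats no color and has no color that mentions $s_i$ or $t_i$. Both properties pass to subsequences. So if $S'\preceq S$, then $\gamma'_i$ crosses no edge of $G$ twice and crosses no edge of $G$ incident to $s_i$ or $t_i$. Two curves of $S'$ have no more common points than their counterparts in $S$, and hence the extended drawing is simple. Finally, $\gamma'_i$ has at most as many crossings as $\gamma_i$.
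\end{proof}

\section{Skeletons}
\label{sec:skeletons}

Throughout this section we fix an arbitrary coloring of $E(G)$. Simplicity plays no role here.

\subsection{Routes and Straight Insertions}
\label{sec:routes}

Let $D$ be the dual of the planarization of \drawing with the terminals attached. That is, the vertices of $D$ are the terminals and one \emph{cell vertex} inside each cell. Across each segment there is a \emph{dual edge}, which joins the cell vertices on its two sides and inherits the color of the edge containing the segment. Through each angle at a terminal there is an uncolored \emph{access edge}, which joins the terminal to the vertex of the cell containing that angle. Thus $D$ is a connected plane multigraph, computable in time $\bigoh(n)$.

Each curve $\gamma_i$ of an insertion $S$ determines a walk from $s_i$ to $t_i$ in $D$, its \emph{route}, which records the angles, cells and segments that $\gamma_i$ passes. (A walk also records the direction in which it traverses a loop.) No inner vertex of a route is a terminal, and the $k$ routes have total length $|S|$.

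To turn walks back into curves, we thicken $D$ in the usual way (see, e.g.,~\cite{GrossT87}): each vertex becomes a small closed \emph{disc}, and each edge becomes a thin \emph{band} attached to the discs of its ends. The drawing \drawing runs once across the band of each dual edge, meets the disc of each terminal in radii, and avoids all other discs and bands.

A \emph{layout} consists of an $s_i$-$t_i$ walk in $D$ without inner terminals for each $i$, together with an order on the traversals of each edge of $D$. We draw a layout as follows. The traversals of an edge become parallel strands along its band, in the given order. In the disc of a cell vertex, consecutive strands of a walk are joined by straight chords in general position. In the disc of a terminal, each strand is joined to the terminal by a radius. The resulting curves cross \drawing exactly as the walks prescribe. Their only other crossings are between chords, and two chords cross (once) precisely if their endpoints interleave. If no curve crosses itself, the result is an insertion, which we call \emph{straight}.

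\begin{lemma}\label{lem:straight}
For every insertion $S$ there is a straight insertion $S'\preceq S$ with the same routes.
\end{lemma}

\begin{proof}
Take the routes of $S$. Order the traversals of each dual edge as the corresponding crossings are ordered along its segment, and those of each access edge as the curves are ordered in its angle. Let $S'$ be the drawing of this layout. It has the same words as $S$.

The chords of $S'$ correspond to the arcs into which \drawing cuts the curves of $S$. Cut a cell open along its boundary and remove tiny neighborhoods of the terminals. The result is a closed disc, around which the ends of the arcs appear in the same cyclic order as the ends of the corresponding chords. By Fact~\ref{fact:jordan}, if two chords cross then so do their arcs. Hence no curve of $S'$ crosses itself, and no two curves cross more often in $S'$ than in $S$.
\end{proof}

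\subsection{Leftmost Ears}
\label{sec:ears}

A \emph{skeleton} is a connected subgraph $K$ of $D$ that contains all terminals. Since $K$ is connected, its discs and bands leave uncovered a set of regions whose closures are disjoint closed discs, one for each face of $K$. We call these closed discs \emph{rooms}. The boundary of a room consists alternately of sides of bands and of boundary arcs of discs; the latter are the \emph{corners} of $K$. A vertex of degree $d$ in $K$ has $d$ corners, and every corner borders exactly one room. We order the points of each corner clockwise around its vertex.

\begin{definition}
An \emph{ear} of $K$ is a walk in $D$ with at least one edge whose ends belong to $K$ and whose edges and inner vertices do not. It leaves $K$ through some corner $\alpha$ and returns through some corner $\beta$, and its \emph{word} is the sequence of colors on its dual edges. Among the ears from $\alpha$ to $\beta$ with word $w$, if there are any, we fix one that leaves $\alpha$ as early as possible. This is the \emph{leftmost ear} $P(\alpha,\beta,w)$.
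\end{definition}

Since $K$ contains all terminals, only the first and the last edge of an ear can be uncolored. So $P(\alpha,\beta,w)$ has at most $|w|+2$ edges. It can be found, or seen not to exist, in time $\bigoh((|w|+1)n)$: search backwards from $\beta$ over the pairs consisting of a vertex outside $K$ and a position in $w$, and then scan the bands attached to $\alpha$ in order.

The \emph{deficit} $d(S,K)$ of an insertion $S$ is the number of times that its routes visit a vertex or traverse an edge outside $K$. It is at most $2|S|$, and it is zero exactly if all routes lie in $K$. The next lemma is the core of the proof.

\begin{lemma}\label{lem:progress}
Let $S$ be a tight insertion and $K$ a skeleton with $d(S,K)>0$. Then there are an insertion $S'\preceq S$ and a leftmost ear $P=P(\alpha,\beta,w)$ such that
\[ d(S',K\cup P)<d(S,K). \]
Moreover, $\alpha$ and $\beta$ are corners of vertices on the routes of $S$, and $w$ or its reverse is a contiguous subword of one of the words of $S$.
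\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\filldraw[fill=gray!10,draw=gray] (0,0) rectangle (7,3);
\draw[line width=4pt,gray!55] (0,0.3)--(0,2.85);
\draw[line width=4pt,gray!55] (7,0.3)--(7,2.85);
\draw[thick] (0,1.7)--(7,0.8);
\draw[thick,red!75!black] (7,1.7) to[out=180,in=90] (3.6,0);
\draw[very thick,blue!75!black,dashed] (0,1.7)--(0,2.5)--(7,2.5)--(7,0.8);
\foreach \x/\y in {0/1.7,0/2.5,7/2.5,7/1.7,7/0.8,3.6/0} {\fill (\x,\y) circle (2pt);}
\node[left] at (-0.1,2.5) {$p'$};
\node[left] at (-0.1,1.7) {$p$};
\node[right] at (7.1,2.5) {$q'$};
\node[right] at (7.1,0.8) {$q$};
\node at (-1.1,1.5) {$\alpha$};
\node at (8.1,1.5) {$\beta$};
\node[below] at (3.5,2.5) {$\pi$};
\node[below] at (1.6,1.45) {$Q$};
\node at (5.8,1.88) {$R$};
\end{tikzpicture}
\caption{A room in the proof of Lemma~\ref{lem:progress}. The piece $Q$ is replaced by the dashed curve $Q'$. A piece $R$ that ends on $Q'$ cannot cross $\pi$, so it already crosses $Q$.}
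\label{fig:exchange}
\end{figure}

\begin{proof}
By Lemma~\ref{lem:straight} we may assume that $S$ is straight. Cutting its routes at the vertices of $K$ leaves edges of $K$ and at least one ear. Each of these ears is drawn as a subcurve of $S$ that runs through one room from a corner to a corner. We call these subcurves \emph{pieces}. Their endpoints are pairwise distinct and are the only points at which $S$ meets the corners.

We use the following exchange twice. Let $Q$ be a piece, and let $Q'$ be a simple curve with the same endpoints that is made of arcs of corners and of curves disjoint from $S$. Suppose that
\begin{equation}\tag{$*$}\label{eq:exchange}
\text{every piece $R\neq Q$ has at most one endpoint on $Q'$, and if it has one then $R$ crosses $Q$.}
\end{equation}
Then replacing $Q$ by $Q'$ creates no self-crossing and does not increase the number of crossings of any two curves of $S$. Indeed, a new crossing arises only at an endpoint of such a piece $R$. This piece belongs to a different curve than $Q$ does, because it crosses $Q$, and its crossing with $Q$ disappears.

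\smallskip
\emph{Step 1: no piece has both endpoints in the same corner.}
Otherwise choose such a piece $Q$ for which the arc $Q'$ of the corner between its endpoints is inclusion-minimal. Any other piece with an endpoint on $Q'$ lies in the same room and, by minimality, has its second endpoint outside $Q'$. By Fact~\ref{fact:jordan} it crosses $Q$, so \eqref{eq:exchange} holds. A route visits terminals only at its two distinct ends, and hence the closed ear of $Q$ contains no terminal. Therefore $Q$ crosses \drawing, whereas $Q'$ lies on the disc of a cell vertex and does not. The exchange thus deletes a nonempty subword, contradicting tightness.

\smallskip
\emph{Step 2: choosing the ear.}
Take a corner $\alpha$ that contains an endpoint of a piece, and let $p$ be the first such endpoint in $\alpha$. Let $Q$ be its piece, let $q$ be the other endpoint of $Q$, and let $\beta$ be the corner containing $q$. By Step~1 we have $\beta\neq\alpha$. Let $w$ be the word of $Q$, read from $p$ to $q$. The ear of $Q$ shows that $P=P(\alpha,\beta,w)$ exists. If a route of $S$ uses an edge or an inner vertex of $P$, then $d(S,K\cup P)<d(S,K)$ and we can take $S'=S$.

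\smallskip
\emph{Step 3: rerouting.}
Otherwise $S$ avoids the bands and the inner discs of $P$. Draw a curve along them and cut out its loops, if any. This gives a simple curve $\pi$ from a point $p'\in\alpha$ to a point $q'\in\beta$ that is disjoint from $S$ and whose word is a subsequence of $w$. Let $Q'$ follow $\alpha$ from $p$ to $p'$, then $\pi$, and then $\beta$ from $q'$ to $q$; see Fig.~\ref{fig:exchange}.

We verify \eqref{eq:exchange}. Since $P$ is leftmost and its first band is not used by $S$, the point $p'$ precedes $p$. By the choice of $p$, no piece ends between $p'$ and $p$. So a piece $R\neq Q$ with an endpoint on $Q'$ has this endpoint in $\beta$, between $q'$ and $q$. By Step~1 its second endpoint is not in $\beta$, and hence not on $Q'$. The curves $Q$, $R$ and $\pi$ all lie in the room that borders $\beta$. As $R$ is disjoint from $\pi$, its endpoints do not interleave with $p',q'$, by Fact~\ref{fact:jordan}. When $p'$ slides to $p$ and $q'$ slides to $q$, exactly one endpoint of $R$ is passed. Hence the endpoints of $R$ interleave with $p,q$, and $R$ crosses $Q$ by Fact~\ref{fact:jordan}.

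Now replace $Q$ by $Q'$. If $\alpha$ is a corner of a terminal, the new curve runs from this terminal along a radius to $p$ and then along $\alpha$ to $p'$. We replace this part by the radius to $p'$, which crosses nothing, and we treat $\beta$ in the same way. Corners of cell vertices are disjoint from \drawing, so the only change to the words is that the word of $Q$ is replaced by that of $\pi$. We have thus obtained an insertion $S'\preceq S$. Its routes arise from those of $S$ by replacing an ear of $K$ with a walk in $P$, and therefore $d(S',K\cup P)<d(S,K)$.
\end{proof}

\section{Using the Skeleton}
\label{sec:using}

Lemma~\ref{lem:progress} leaves only a few candidates for the next ear, so we can try all of them.

\begin{proposition}\label{prop:list}
Given any integer $L\ge 2k$ and a coloring of $E(G)$ with $L^{\bigoh(1)}$ colors, one can compute in time $L^{\bigoh(L)}\,n$ a list of $L^{\bigoh(L)}$ insertions of length at most $L$ such that, for every insertion $S$ with $|S|\le L$, the list contains some $S'\preceq S$.
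\end{proposition}

\begin{proof}
Let $K_0$ be the skeleton formed by one shortest path in $D$ from $s_1$ to each other terminal. Call a vertex of $D$, and each of its corners, \emph{near} if the vertex is at distance at most $L$ from a terminal in $D$.

For every tuple $(w_1,\dots,w_k)$ of words of total length at most $L-2k$, we explore a search tree of depth at most $2L$ with root $K_0$. The children of a skeleton $K$ are the skeletons $K\cup P(\alpha,\beta,w)$, where $\alpha,\beta$ are near corners of $K$, the word $w$ or its reverse is a (possibly empty) contiguous subword of some $w_i$, and the ear exists. At every node $K$ we enumerate all layouts whose walks lie in $K$ and have total length at most $L$. We list the drawings of those layouts in which no curve crosses itself.

\smallskip
\emph{Correctness.}
Let $|S|\le L$. Choose a tight $S_0\preceq S$ and consider the search tree for the words of $S_0$. Every insertion $\preceq S_0$ is tight, has these same words, and has routes that visit only near vertices. So as long as $d(S_j,K_j)>0$, Lemma~\ref{lem:progress} provides an insertion $S_{j+1}\preceq S_j$ and a child $K_{j+1}$ of $K_j$ with $d(S_{j+1},K_{j+1})<d(S_j,K_j)$. Since $d(S_0,K_0)\le 2L$, we reach $d(S_j,K_j)=0$ for some $j\le 2L$. By Lemma~\ref{lem:straight}, an insertion $S'\preceq S_j\preceq S$ is listed at the node $K_j$.

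\smallskip
\emph{Running time.}
A shortest path has at most $2L+1$ vertices within distance $L$ of a given terminal, because any two of them are at distance at most $2L$. There are at most $2k\le L$ terminals, and at most as many paths in $K_0$, so $K_0$ has $\bigoh(L^3)$ near corners. Along a branch we add at most $2L$ ears with at most $L$ edges each, and every edge adds at most two corners. Hence every skeleton in the tree has $\bigoh(L^3)$ near corners.

Consequently each node has $L^{\bigoh(1)}$ children, computable in time $L^{\bigoh(1)}\,n$, and each of the $L^{\bigoh(L)}$ trees has $L^{\bigoh(L)}$ nodes. The enumerated walks visit only near vertices, which have degree $\bigoh(L^3)$ in $K$. So a node has $L^{\bigoh(L)}$ tuples of walks, each with at most $L!$ choices for the orders. The crossings of a layout can be read off from the rotation system of $D$ in time $L^{\bigoh(1)}\,n$.
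\end{proof}

The main theorem of~\cite{Ganian21} now follows.

\begin{theorem}\label{thm:main}
\SCREI can be solved in time $L^{\bigoh(L)}\,n\log n$, where $L=2k+\sum_i\ell_i$, and a solution is returned if one exists. In particular, \SCREI is fixed-parameter tractable with parameter $k+\max_i\ell_i$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:list} to each coloring from Lemma~\ref{lem:colors}, and check for every listed insertion whether it is a solution. If a solution $S$ exists, then $|S|\le L$. For the coloring that Lemma~\ref{lem:colors} provides for $S$, the list contains some $S'\preceq S$, and this $S'$ is a solution. The time bound follows from the same two statements, and $L\le k(2+\max_i\ell_i)$.
\end{proof}

Ganian et al.\ also consider versions with a single bound $\ell$. It applies to the total number of new crossings (\textsc{SCEI}), to the number of crossings on each new edge (\textsc{SLCEI}), or to the number of crossings on every edge of the final drawing (\textsc{S$\ell$-PEI}). Without the simplicity requirement, the last two become \textsc{Locally Crossing-Minimal Edge Insertion} and \textsc{$\ell$-PEI}.

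\begin{theorem}\label{thm:variants}
On connected drawings, each of these five problems can be solved in time $L^{\bigoh(L)}\,n\log n$, where $L=2k+\ell$ for \textup{\textsc{SCEI}} and $L=k(\ell+2)$ for the others.
\end{theorem}

\begin{proof}
In each case solutions have length at most $L$, so we only need the analogue of Lemma~\ref{lem:colors}. Passing from $S$ to $S'\preceq S$ increases neither the total number of new crossings nor the number of crossings on any new edge. Under the coloring chosen in that lemma it also preserves simplicity. This settles all problems but the two that restrict the old edges.

For these two, reject if some edge has more than $\ell$ crossings in \drawing. Otherwise append to the color of each edge its number of crossings in \drawing, which gives $\bigoh(L^4)$ colors. Let $S$ be a solution, let $h$ be injective on the edges of $G$ that it crosses, and let $S'\preceq S$ cross an edge $e$ of $G$. Then $S$ crosses exactly one edge $e^*$ of the same color as $e$, and it does so at least as often as $S'$ crosses $e$. Since $e$ and $e^*$ have equally many crossings in \drawing, the edge $e$ ends up with at most $\ell$ crossings.
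\end{proof}

\section{Conclusion}

Color coding turns simplicity into a condition on words, and curves with prescribed words can be found by growing a skeleton one leftmost ear at a time. The connectivity of \drawing was needed only in Section~\ref{sec:routes}, where it makes every cell a disc. For one new edge, a running time single-exponential in the number of crossings is known~\cite{Ganian21}. We do not know whether the factor $L^{\bigoh(L)}$ in Theorem~\ref{thm:main} can likewise be improved to $2^{\bigoh(L)}$.

\end{document}
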